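\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\Pa}{\mathcal{Q}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\title[Markov chains and independent samples in Wasserstein distance]{Markov chains with a spectral gap converge in Wasserstein distance as fast as independent samples}
\author{Claude}
\date{Autonomous unpublished manuscript}

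\begin{document}

\begin{abstract}
We prove that $n$ steps of a stationary Markov chain with relaxation time $\tau$ approximate the invariant law in Wasserstein distance $W_p$ as well as $n/(C\tau)$ independent draws, up to a universal factor. This holds for every measure on every Polish space and every $1\le p\le\infty$, with no assumption of dimension, regularity or reversibility. All mean rates known for independent samples therefore pass to Markov chains without logarithmic loss. The sample size $n/\tau$ is optimal for every measure, and for reversible chains the spectral gap is necessary. The result follows from a comparison principle for random measures that satisfy Bernstein's inequality. For finite $p$ the factor can be taken arbitrarily close to $1$, which we apply to infinite-dimensional Gaussian measures.
\end{abstract}

\maketitle

\section{Introduction}

Let $\mu$ be a probability measure on a Polish space $(E,d)$, and let $\mu_m$ be the empirical measure of $m$ independent points of law $\mu$. For $1\le p\le\infty$, the Wasserstein distance is
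\[
W_p(\nu,\mu)=\inf \|d(X,Y)\|_{L^p}\in[0,\infty],
\]
the infimum being over all couples with $X\sim\nu$ and $Y\sim\mu$. For finite $p$ we write
\[
e_p(m)=\|W_p(\mu_m,\mu)\|_{L^p}
\]
for the mean error of independent sampling. In practice $\mu$ is often accessible only through a Markov chain. The question of this paper is how much accuracy is lost when $\mu_m$ is replaced by the occupation measure of that chain.

The independent case has a long history. Dudley \cite{Dud} and Boissard and Le Gouic \cite{BLG} bounded the error by covering numbers. Their results were developed in \cite{DSS,FG} for $\R^D$ and in \cite{WB,Lei} for more general spaces. Bounds of this kind can be far from the true error, which also reflects the connectivity of $\mu$ and cancellations between scales. For the uniform law on the square, the true order is $\sqrt{\log m/m}$ when $p<\infty$ \cite{AKT,Led} (see \cite{AGGT} for the constants on the torus), and $(\log m)^{3/4}/\sqrt m$ when $p=\infty$ \cite{LS}. Each of these results needed its own method.

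For Markov chains, Boissard and Le Gouic \cite{BLG} extended their covering bound to finite-dimensional spaces under an exponential decay of variances. Fournier and Guillin \cite{FG} did the same for their bounds in $\R^D$. Kloeckner \cite{Kl} and Riekert \cite{Rie} studied $W_1$ for contracting chains. Fourier and heat kernel methods apply to weakly dependent samples in $W_1$ on the cube \cite{BoLe} and in $W_2$ on compact manifolds \cite{Bor}. For processes in continuous time, see \cite{Wang,PP}. These works adapt a particular proof to dependent variables, and obtain an explicit bound in a particular geometry. Blocking arguments apply in any geometry, but they require absolute regularity and lose a mixing time and a logarithm.

We compare the error of the chain directly with the true error of independent sampling, whatever the latter may be. To our knowledge no such comparison was available, even for $p=1$.

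Throughout, $C$ denotes a universal constant that may change from line to line. In particular it does not depend on $E$, $\mu$ or $p$. We write $\mu(f)=\int f\,d\mu$.

\subsection{Main result and first consequences}

\begin{definition}
A random probability measure $\Lambda$ on $E$ has \emph{effective size} $N>0$ with respect to $\mu$ if $\E\Lambda=\mu$ and, for every Borel function $f$ with $|f|\le1$,
\begin{equation}\label{B}
\E\exp\big(N(\Lambda-\mu)(f)\big)\le 2\exp\big(N\mu(f^2)\big).
\end{equation}
\end{definition}

This is Bernstein's inequality for one test function at a time. Since $e^x-1-x\le x^2$ on $[-1,1]$, the measure $\mu_N$ has effective size $N$. Our main result says that, up to constants, no measure of effective size $N$ does worse.

\begin{theorem}\label{main}
There is a universal constant $C$ such that the following holds. Let $\Lambda$ have effective size $N$ with respect to $\mu$, and let $m\ge1$ be an integer with $N\ge Cm$.
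\begin{enumerate}[(a)]
\item For $1\le p<\infty$ and $t>0$,
\[
\E\Big[1\wedge\Big(\frac{W_p(\Lambda,\mu)}{Ct}\Big)^p\Big]\le C\,\E\Big[1\wedge\Big(\frac{W_p(\mu_m,\mu)}{t}\Big)^p\Big].
\]
\item For $t>0$, $\ \pr\big(W_\infty(\Lambda,\mu)>Ct\big)\le C\,\pr\big(W_\infty(\mu_m,\mu)>t\big)$.
\item For $1\le q\le p\le\infty$ with $q<\infty$,
\[
\|W_p(\Lambda,\mu)\|_{L^q}\le C\,\|W_p(\mu_m,\mu)\|_{L^q}.
\]
\item For $1\le p<\infty$,
\[
\|W_p(\Lambda,\mu)\|_{L^p}\le\big(1+C(m/N)^{1/(2p)}\big)\,e_p(m).
\]
\end{enumerate}
\end{theorem}

For example, consider $N$ random points whose empirical measure has mean $\mu$. Suppose that they are independent but not identically distributed, or that they form a determinantal process with a Hermitian projection kernel. In both cases $\E\exp(\sum_i f(X_i))\le\exp(N\mu(e^f-1))$, so the effective size is $N$ and Theorem \ref{main} applies.

\subsection{The case of Markov chains}

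Let $(X_k)_{k\ge1}$ be a stationary Markov chain on a measurable space $\mathcal X$, with kernel $P$ and invariant law $\pi$. Let $F:\mathcal X\to E$ be measurable, for instance the identity, and set
\[
L_n=\frac1n\sum_{k=1}^n\delta_{F(X_k)},\qquad \mu=F_\#\pi .
\]

\begin{definition}
The \emph{relaxation time} is the smallest $\tau\in[1,\infty]$ such that
\[
\|f-\pi(f)\|_{L^2(\pi)}\le\tau\,\|f-Pf\|_{L^2(\pi)}\qquad\text{for all }f\in L^2(\pi).
\]
\end{definition}

Up to the convention $\tau\ge1$, this is Chatterjee's definition \cite{Cha}. For a reversible chain it is the inverse of the spectral gap. The decay $\Var_\pi P^kf\le C_0\lambda^k\Var_\pi f$ assumed in \cite{BLG} implies $\tau\le2\sqrt{C_0}/(1-\lambda)$. A chain with $\tau<\infty$ may also be periodic, or have singular transition laws.

\begin{theorem}\label{markov}
If $\tau<\infty$, then $L_n$ has effective size $n/(136\tau)$. Hence Theorem \ref{main} applies to $L_n$ whenever $n\ge C\tau m$, and in particular
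\[
\E W_p(L_n,\mu)\le C\,\E W_p(\mu_m,\mu)\qquad(1\le p\le\infty).
\]
Moreover, for all $n\ge1$ and $1\le p<\infty$,
\begin{equation}\label{alln}
\|W_p(L_n,\mu)\|_{L^p}\le Cp\;e_p(\lceil n/\tau\rceil).
\end{equation}
\end{theorem}

Suppose that the chain is started from a law with density $g$ with respect to $\pi$, and that $1/r+1/r'=1$ with $r>1$. H\"older's inequality and Theorem \ref{main}(c) then bound the expectation of $W_p(L_n,\mu)$ by $C\|g\|_{L^r(\pi)}\,e_{p\vee r'}(m)$.

The next theorem shows that neither the conclusion nor the hypothesis of Theorem \ref{markov} can be improved in general.

\begin{theorem}\label{lower}
In (a) and (b), let $1\le p<\infty$ and let $\mu$ have a finite $p$-th moment.
\begin{enumerate}[(a)]
\item For every $\tau\ge1$, the chain on $E$ with kernel $P(x,\cdot)=(1-\frac1\tau)\delta_x+\frac1\tau\mu$ has relaxation time at most $\tau$, and
$\|W_p(L_n,\mu)\|_{L^p}\ge e_p(\lceil n/\tau\rceil)/(8p)$.
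\item If the chain is lazy, that is $P=(I+P')/2$ for a Markov kernel $P'$, then
$\|W_p(L_n,\mu)\|_{L^p}\ge e_p(n)/(16p)$.
\item Let the chain be reversible and let $B,\tau'\ge1$. If $\E W_1(L_n,\mu)\le B\,e_1(\lceil n/\tau'\rceil)$ for all $n$ and all measurable $F:\mathcal X\to\{0,1\}$, then $\tau\le CB^2\tau'$.
\end{enumerate}
\end{theorem}

Thus, for every $\mu$ and every finite $p$, the largest error among chains with relaxation time at most $\tau$ is $e_p(\lceil n/\tau\rceil)$, up to factors $Cp$. Lemma \ref{scaling} below gives $e_p(\lceil n/\tau\rceil)\le p\tau e_p(n)$. So every lazy chain with a spectral gap converges at exactly the independent rate.

The matching theorems of \cite{AKT,Led,GT} for $p<\infty$, and of \cite{LS,SY,GTS} for $p=\infty$, now have the following immediate extension.

\begin{corollary}
Let $\mu$ be uniform on $[0,1]^D$, and assume that $m=\lfloor n/(C\tau)\rfloor\ge2$. Then $\E W_p(L_n,\mu)$ is at most a constant depending only on $p$ and $D$, times
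\[
\begin{array}{c|cc}
 & D=2 & D\ge3\\ \hline
p<\infty & (\log m)^{1/2}\,m^{-1/2} & m^{-1/D}\\
p=\infty & (\log m)^{3/4}\,m^{-1/2} & (\log m)^{1/D}\,m^{-1/D}.
\end{array}
\]
\end{corollary}

\begin{remark}
The comparison is false for general empirical processes. On $\Z/n^4\Z$, let the chain move from $x$ to $x+1$ with probability $1/2$, and to a uniform point otherwise. Then $\tau\le2$. Take as test functions the indicators of arcs of $\ell=\lfloor\frac12\log_2n\rfloor$ points. With high probability the chain runs through a whole arc, so its largest deviation is at least of order $(\log n)/n$. For $m\le n$ independent points the largest deviation is of order $1/m$. The proof must therefore use the structure of the transport problem.
\end{remark}

\subsection{An application to Gaussian measures in Banach spaces}

Let $\mu$ be a centered Gaussian measure with infinite-dimensional support in a separable Banach space, and put $\psi(t)=-\log\mu(B(0,t))$. Under two assumptions on $\psi$, it is shown in \cite{BLG} that $\E W_2(\mu_n,\mu)=O(\psi^{-1}(\log n))$. Under a further assumption, this is the rate of optimal quantization. By Theorem \ref{markov}, the bound holds for every chain with $\tau<\infty$, with $n$ replaced by $\lfloor n/(C\tau)\rfloor$.

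One example is $X_{k+1}=aX_k+\sqrt{1-a^2}\,G_k$, where $0<a<1$ and the $G_k$ are independent with law $\mu$. Here $\tau=1/(1-a)$, although the transition laws are singular with respect to $\mu$. Spectral gaps for the Metropolis algorithms built on this chain are proved in \cite{HSV}.

When the rate is this slow, dependence does not even affect the leading constant.

\begin{corollary}\label{slow}
Let $\tau<\infty$ and $1\le p<\infty$. Let $\mu$ have a finite $p$-th moment and not be a Dirac mass. Then
\[
\|W_p(L_n,\mu)\|_{L^p}\sim e_p(n)
\]
along any sequence $n\to\infty$ on which $e_p(An)\sim e_p(\lfloor n/A\rfloor)$ for every integer $A\ge1$. If $e_p(n)=n^{-o(1)}$, there is such a sequence of logarithmic density one. This is the case for every Gaussian measure with infinite-dimensional support.
\end{corollary}

Section \ref{finite} proves the comparison on a finite space with its uniform measure. There we modify the cost so that the Kantorovich potentials are Lipschitz for an ultrametric. The Bernoulli theorem of Bednorz and Lata{\l}a \cite{BL} splits the potentials into a part that can be chained and a remainder that is small in $\ell^1$. In general such a remainder is not controlled by \eqref{B}, as the remark above shows. The key step is to project the chain of approximations onto the Lipschitz functions. This projection contracts $\ell^1$, $\ell^2$ and $\ell^\infty$ simultaneously, so the chaining survives and the remainder becomes Lipschitz. It can then be controlled by the holes of an independent sample. Section \ref{general} deduces Theorem \ref{main}, and Section \ref{dep} treats Markov chains.

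\section{Proofs in the finite case}\label{finite}

In this section $1\le p<\infty$, and $V$ is a set of $M=2m$ points with a pseudo-metric $d$ and uniform probability $u$. We identify measures on $V$ with vectors in $\R^V$. The norms $\|\cdot\|_r$ and the product $\langle\cdot,\cdot\rangle$ refer to the counting measure. Let $S$ be a uniformly chosen subset of $m$ points, and let $u_S$ be the uniform probability on $S$.

\begin{prop}\label{fin}
There is a universal $\kappa\in(0,1)$ with the following property. Let $\Lambda$ have effective size $N$ with respect to $u$, and assume that $\theta:=\kappa^{-1}\sqrt{M/N}\le1$. Then for all $s>0$,
\[
\E\Big[s\wedge\frac{W_p^p(\Lambda,u)}{65^p\,\theta}\Big]\le C\,\E\big[s\wedge W_p^p(u_S,u)\big].
\]
\end{prop}

Put $\xi=\sqrt{NM}\,(\Lambda-u)$. Its coordinates sum to zero. Applying \eqref{B} to $\sqrt{M/N}\,g$ gives
\begin{equation}\label{xi}
\E e^{\langle g,\xi\rangle}\le2e^{\|g\|_2^2}\qquad\text{if }\|g\|_\infty\le1 .
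\end{equation}
For any $g\ne0$ and $x>0$, apply \eqref{xi} to $\pm\lambda g$ with $\lambda=(\sqrt x/\|g\|_2)\wedge(1/\|g\|_\infty)$. Markov's inequality gives
\begin{equation}\label{tail}
\pr\big(|\langle g,\xi\rangle|>2\max(\sqrt x\,\|g\|_2,\;x\|g\|_\infty)\big)\le4e^{-x}.
\end{equation}

We begin with nested partitions, as in \cite{Dud,BLG}. Here each cell must also contain a ball. Set $r_j=8^j$ for $j\in\Z$.

\begin{lemma}\label{part}
There are partitions $\Pa_j$ of $V$, $j\in\Z$, such that $\Pa_j$ refines $\Pa_{j+1}$, and each $Q\in\Pa_j$ has diameter at most $8r_j$ and contains a closed ball $B(z_Q,r_j)$. The sequence is constant for very negative $j$, and $\Pa_j=\{V\}$ for large $j$.
\end{lemma}

\begin{proof}
As long as $r_j$ is smaller than every positive distance, use the classes of points at distance zero. Now suppose that $\Pa_{j-1}$ has been built, so that its cells have diameter at most $r_j$. Choose a maximal set of centers at mutual distances greater than $3r_j$. Attach each cell of $\Pa_{j-1}$ to a closest center, and merge the cells attached to the same center. Every point is then within $4r_j$ of its center. A cell that meets $B(z,r_j)$, for a center $z$, lies in $B(z,2r_j)$. It is therefore at distance greater than $r_j$ from the other centers, and is attached to $z$.
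\end{proof}

Let $\rho(x,y)$ be the largest $r_j^p$ such that $\Pa_j$ separates $x$ from $y$, or $0$ if there is no such $j$. This is a pseudo-metric. If the maximum is attained at $j$, then $x$ and $y$ share a cell of $\Pa_{j+1}$. Hence
\begin{equation}\label{drho}
d(x,y)^p\le64^p\rho(x,y).
\end{equation}
Let $\Lip\subset\R^V$ be the closed convex set of functions that are $1$-Lipschitz for $\rho$. Define the \emph{overflow}
\[
\Omega=\sum_{j\in\Z}r_j^p\sum_{Q\in\Pa_j}\big(|\xi(Q)|-3|Q|\big)_+ .
\]

\begin{lemma}\label{rem}
If $h$ is $2$-Lipschitz for $\rho$, then $|\langle h,\xi\rangle|\le3\|h\|_1+4\Omega$.
\end{lemma}

\begin{proof}
Suppose first that $h\ge0$. Let $h_j(x)$ be the minimum of $h$ on the cell of $\Pa_j$ that contains $x$. Then $h-\min h=\sum_j(h_j-h_{j+1})$. On each $Q\in\Pa_j$, the function $h_j-h_{j+1}$ is a constant $b_{j,Q}\in[0,2r_j^p]$. Since $\xi(V)=0$,
\[
|\langle h,\xi\rangle|\le\sum_{j,Q}b_{j,Q}|\xi(Q)|\le3\sum_{j,Q}b_{j,Q}|Q|+2\Omega\le3\|h\|_1+2\Omega .
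\]
In general, apply this to $h_+$ and to $h_-$.
\end{proof}

\begin{lemma}\label{over}
For all $s>0$, $\ \E[s\wedge(\Omega/M)]\le144\,\E[s\wedge W_p^p(u_S,u)]$.
\end{lemma}

\begin{proof}
Let $J$ be the smallest integer with $r_J^p\ge Ms$, and put $a_j=1\wedge(r_j^p/(Ms))$. Then $a_J=1$ and $\sum_{j\le J}a_j\le3$. Let $Y_j$ be the number of cells of $\Pa_j$ that do not meet $S$, and set $Y=\sum_{j\le J}a_jY_j$ and $y=\E Y$.

A given set of $k\le m$ points is missed by $S$ with probability $\prod_{i<k}\frac{m-i}{2m-i}$. The factors decrease with $i$, and the product of all $m$ of them is at least $4^{-m}$. So this probability is at least $4^{-k}$. For the same reason, the events that $S$ misses two disjoint sets are negatively correlated.

If $|\xi(Q)|\le3|Q|$ for all $Q\in\Pa_J$, the same holds for all coarser cells. Therefore
\[
1\wedge\frac{\Omega}{Ms}\le\sum_{j\le J}a_j\sum_{Q\in\Pa_j,\;Q\ne V}e^{|\xi(Q)|-3|Q|}.
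\]
By \eqref{xi}, each exponential has expectation at most $4e^{-2|Q|}\le4\cdot4^{-|Q|}$. At each level, at most one cell $Q\neq V$ has more than $m$ points, and its bound is smaller than that of any other cell. It follows that
\begin{equation}\label{o1}
\E\Big[1\wedge\frac{\Omega}{Ms}\Big]\le1\wedge8y.
\end{equation}

Negative correlation gives $\E Y_j^2\le(\E Y_j)^2+\E Y_j$. Hence $\|Y\|_{L^2}\le y+\sqrt{3y}$, and $\E Y^2\le2y^2+6y$. By the Cauchy--Schwarz inequality,
\[
y^2\le\E[1\wedge Y]\;\E[Y(1\vee Y)]\le\E[1\wedge Y]\,(2y^2+7y),
\]
so that
\begin{equation}\label{o2}
\E[1\wedge Y]\ge(1\wedge y)/9 .
\end{equation}

Finally, if $Q\in\Pa_j$ misses $S$, then $d(z_Q,S)>r_j$. Thus
\[
Ms\,Y\le\sum_{x\in V}\ \sum_{j:\,r_j<d(x,S)}r_j^p\le2\sum_{x\in V}d(x,S)^p\le2M\,W_p^p(u_S,u).
\]
Combining this with \eqref{o1} and \eqref{o2} proves the lemma.
\end{proof}

The next lemma is an instance of complete accretivity in the sense of B\'enilan and Crandall \cite{BC}.

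\begin{lemma}\label{proj}
Let $\Pi$ be the Euclidean projection onto $\Lip$. Then $\|\Pi f-\Pi g\|_r\le\|f-g\|_r$ for $r=1,2,\infty$.
\end{lemma}

\begin{proof}
Put $w=\Pi f-\Pi g$, and let $\varphi:\R\to\R$ be nondecreasing and $1$-Lipschitz. For $x,y\in V$ we have $\varphi(w(x))-\varphi(w(y))=\lambda(w(x)-w(y))$ for some $\lambda\in[0,1]$. So the increments of $\Pi f-\varphi(w)$ and of $\Pi g+\varphi(w)$ are convex combinations of those of $\Pi f$ and $\Pi g$. Both functions therefore belong to $\Lip$. The variational inequality for projections gives $\langle f-\Pi f,\varphi(w)\rangle\ge0$ and $\langle g-\Pi g,\varphi(w)\rangle\le0$, whence
\[
\langle w,\varphi(w)\rangle\le\langle f-g,\varphi(w)\rangle .
\]
Since $w$ takes finitely many values, this extends by homogeneity to every nondecreasing $\varphi$. Take in turn $\varphi(x)=\operatorname{sign}x$, $\varphi(x)=x$, and $\varphi(x)=\operatorname{sign}(x)\one_{\{|x|\ge\|w\|_\infty\}}$.
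\end{proof}

Let $\eps\in\{-1,1\}^V$ have independent uniform coordinates. For a bounded nonempty set $T\subset\R^V$, write
\[
\|v\|_T=\sup_{f\in T}|\langle f,v\rangle|,\qquad \beta_q=\big(\E\|\eps\|_T^q\big)^{1/q}.
\]
We use three published results.
\begin{enumerate}[(i)]
\item \emph{The Bernoulli theorem \cite{BL}, combined with the majorizing measure theorem \cite{Tal}.} Let $T$ be finite. There are a map $f\mapsto f^*$ from $T$ onto a set $T^*\subset\R^V$, and maps $\pi_k:T\to T^*$, $k\ge0$, such that $\pi_k$ takes at most $2^{2^k}$ values, $\pi_kf=f^*$ for large $k$, and
\[
\|f-f^*\|_1+\sum_{k\ge1}2^{k/2}\|\pi_kf-\pi_{k-1}f\|_2\le C\beta_1\qquad(f\in T).
\]
\item \emph{Moments of Rademacher sums \cite{MS,Hit}.} For $q\ge2$, every $f\in\R^V$ can be written $f=f'+f''$ with $\sqrt q\,\|f'\|_2+\|f''\|_1\le C\|\langle f,\eps\rangle\|_{L^q}$.
\item \emph{Hypercontractivity \cite[Chapter 3]{dG}.} For $q\ge2$, $\beta_{2q}\le\sqrt3\,\beta_q$.
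\end{enumerate}

\begin{lemma}\label{chain}
There is a universal $C_1\ge1$ such that, for every bounded $T\subset\Lip$ and every $q\ge2$,
\[
\pr\big(\|\xi\|_T>C_1\beta_q+4\Omega\big)\le4e^{-4q}.
\]
\end{lemma}

\begin{proof}
By monotone convergence we may assume that $T$ is finite. Let $k_0$ be the smallest integer with $2^{k_0}\ge q$. Every $t\in T^*$ is within $\ell^1$ distance $C\beta_q$ of $T$. So by (ii) we can fix a decomposition $t=t'+t''$ with $2^{k_0/2}\|t'\|_2+\|t''\|_1\le C\beta_q$. For $f\in T$, put $\Delta_{k_0}=(\pi_{k_0}f)'$, and $\Delta_k=\pi_kf-\pi_{k-1}f$ for $k>k_0$. Then
\[
\sum_{k\ge k_0}2^{k/2}\|\Delta_k\|_2\le C\beta_q,\qquad\Big\|f-\sum_{k\ge k_0}\Delta_k\Big\|_1\le C\beta_q .
\]
Let $\bar\Delta_k$ be obtained from $\Delta_k$ by setting to zero the coordinates that exceed $2^{-k/2}\|\Delta_k\|_2$ in absolute value. Then $\|\Delta_k-\bar\Delta_k\|_1\le2^{k/2}\|\Delta_k\|_2$. Define
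\[
f_k=\Pi(\bar\Delta_{k_0}+\dots+\bar\Delta_k),\qquad f_{k_0-1}=\Pi0=0 .
\]
The sequence $f_k$ is eventually equal to some $f_\infty\in\Lip$. Since $\Pi f=f$, Lemma \ref{proj} gives
\[
\|f_k-f_{k-1}\|_2\le\|\Delta_k\|_2,\quad\|f_k-f_{k-1}\|_\infty\le2^{-k/2}\|\Delta_k\|_2,\quad\|f-f_\infty\|_1\le C\beta_q .
\]

The vectors $f_k-f_{k-1}$ and $\Delta_k$ are determined by $\pi_{k_0}f,\dots,\pi_kf$, and this list takes at most $4^{2^k}$ values. Apply \eqref{tail} with $x=6\cdot2^k$. Outside an event of probability at most
\[
\sum_{k\ge k_0}4\cdot4^{2^k}e^{-6\cdot2^k}\le4e^{-4q}\sum_{k\ge1}(4e^{-2})^{2^k}\le4e^{-4q},
\]
we have $|\langle f_k-f_{k-1},\xi\rangle|\le12\cdot2^{k/2}\|\Delta_k\|_2$ for all $f\in T$ and all $k\ge k_0$. Summing over $k$ gives $|\langle f_\infty,\xi\rangle|\le C\beta_q$. The remainder $f-f_\infty$ is $2$-Lipschitz, so Lemma \ref{rem} gives $|\langle f-f_\infty,\xi\rangle|\le C\beta_q+4\Omega$.
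\end{proof}

We now turn this into a comparison of tails, in the spirit of \cite{Lat}. Let $\Lip_0$ be the compact set of functions in $\Lip$ with zero sum, and let
\[
\sigma=2\cdot\one_S-1=M(u_S-u).
\]

\begin{lemma}\label{dom}
For every nonempty $T\subset\Lip_0$ and every $y>0$,
\[
\pr\big(\|\xi\|_T>4C_1y+4\Omega\big)\le2e^8\,\pr\big(\|\sigma\|_T>y\big).
\]
\end{lemma}

\begin{proof}
We may assume that $T\ne\{0\}$. Put $\alpha_q=(\E\|\sigma\|_T^q)^{1/q}$. We first show that $\beta_q/2\le\alpha_q\le2\beta_q$.

Given $\eps$, let $k\ge m$ be the number of coordinates that carry the majority sign, and flip $k-m$ of them chosen at random. The resulting vector has the law of $\sigma$. Its conditional mean is $(m/k)\eps$ plus a constant vector. Since $\|\cdot\|_T$ vanishes on constants, Jensen's inequality gives $\beta_q\le2\alpha_q$. Conversely, $\sigma$ has the law of $\sum_{i\le m}\eps_i\delta_{x_i}-\sum_{i\le m}\eps_i\delta_{x_i'}$, where $(x_1,x_1',\dots,x_m,x'_m)$ is a random ordering of $V$ and the $\eps_i$ are independent signs. Given the ordering, the seminorm of each sum has $L^q$ norm at most $\beta_q$. So $\alpha_q\le2\beta_q$.

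By (iii), $\alpha_{2q}\le4\sqrt3\,\alpha_q$ for $q\ge2$. The Paley--Zygmund inequality for $\|\sigma\|_T^q$ yields
\[
\pr\big(\|\sigma\|_T>\beta_q/4\big)\ge(1-2^{-q})^2\,48^{-q}\ge\tfrac12e^{-4q}.
\]
Let $\delta=\pr(\|\sigma\|_T>y)$. If $\delta\ge\frac12e^{-8}$ there is nothing to prove. Otherwise, every $q\ge2$ with $\frac12e^{-4q}>\delta$ satisfies $\beta_q<4y$. Apply Lemma \ref{chain}, and let $\frac12e^{-4q}$ decrease to $\delta$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{fin}]
Introduce the cost
\[
c(x,y)=\min_{z\in V}\big(\rho(x,z)+d(z,y)^p\big).
\]
By \eqref{drho}, $65^{-p}d^p\le c\le d^p$. Moreover $c(\cdot,y)\in\Lip$ for every $y$. Put $f^c(y)=\max_x(f(x)-c(x,y))$ and $R(f)=u(f^c)-u(f)$. The function $R$ is convex and nonnegative, with $R(0)=0$. For $v\in\R^V$ define
\[
H(v)=\max_{f\in\Lip_0}\big(\langle f,v\rangle-R(f)\big)\ge0 .
\]
By Kantorovich duality, the optimal cost for $c$ from a probability $\nu$ to $u$ is $\max_f(\nu(f)-u(f^c))$. Replacing $f$ by $\min_y(f^c(y)+c(\cdot,y))$ shows that one may take $f\in\Lip$. So this cost equals $H(\nu-u)$, and
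\begin{equation}\label{HW}
65^{-p}W_p^p(\nu,u)\le H(\nu-u)\le W_p^p(\nu,u).
\end{equation}

Fix $t>0$, and let $T=\{f\in\Lip_0:R(f)\le t\}$. Clearly $\|v\|_T\le t+H(v)\vee H(-v)$. Since $-\sigma=M(u_{S^c}-u)$, and $S^c$ has the law of $S$, we obtain
\[
\pr\big(\|\sigma\|_T>2Mt\big)\le2\,\pr\big(W_p^p(u_S,u)>t\big).
\]
Conversely, $\|v\|_T\le t$ implies $H(v)\le t$. Indeed, if $R(f)>t$, then $tf/R(f)\in T$ by convexity, and so $\langle f,v\rangle\le R(f)$.

Set $\kappa=1/(16C_1)$. If $\|\xi\|_T\le8C_1Mt+4\Omega$ and $\Omega\le Mt$, then $\|\kappa\xi/M\|_T\le t$. Lemma \ref{dom} with $y=2Mt$ therefore gives
\[
\pr\big(H(\kappa\xi/M)>t\big)\le C\,\pr\big(W_p^p(u_S,u)>t\big)+\pr(\Omega/M>t).
\]
Integrate over $t\in(0,s)$ and use Lemma \ref{over}:
\[
\E\big[s\wedge H(\kappa\xi/M)\big]\le C\,\E\big[s\wedge W_p^p(u_S,u)\big].
\]
Finally, $\Lambda-u=\theta\kappa\xi/M$, and $H(\theta v)\le\theta H(v)$ because $R\ge0$ and $\theta\le1$. The result follows from \eqref{HW}.
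\end{proof}

\section{Proof of Theorem \ref{main}}\label{general}

Let $p<\infty$. We may assume that $\mu$ has a finite $p$-th moment, since otherwise $W_p(\mu_m,\mu)=\infty$. We take $N\ge2m/\kappa^2$.

Two facts are used repeatedly. First, $W_p^p$ is jointly convex. Second, if $K$ is a Markov kernel, then $\Lambda K$ has effective size $N$ with respect to $\mu K$, because $(Kf)^2\le K(f^2)$.

Fix $y=(y_1,\dots,y_M)\in E^M$, where $M=2m$, and let $\mu^y=\frac1M\sum_i\delta_{y_i}$. Give $V=\{1,\dots,M\}$ the pseudo-metric $d(i,j)=d(y_i,y_j)$. An optimal coupling of $\mu$ and $\mu^y$ provides a kernel $K$ from $E$ to $V$ such that
\begin{equation}\label{K}
\mu K=u,\qquad\int\sum_iK(x,i)\,d(x,y_i)^p\,\mu(dx)=W_p^p(\mu,\mu^y).
\end{equation}
With $S$ as before, let $w$ be the larger of the $W_p$ distances from $\mu$ to the empirical measures of $(y_i)_{i\in S}$ and of $(y_i)_{i\notin S}$. Convexity and the triangle inequality give
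\begin{equation}\label{w}
W_p(\mu,\mu^y)\le w,\qquad W_p(u_S,u)\le2w .
\end{equation}
We shall prove bounds for each fixed $y$, in terms of averages over $S$, and then integrate them in $y$ with respect to $\mu^{\otimes M}$. After this integration, $w$ is the maximum of two copies of $W_p(\mu_m,\mu)$.

\begin{proof}[Proof of (a), (b) and (c)]
Put $\phi(x)=1\wedge x^p$, and $U^p=\int\sum_iK(x,i)d(x,y_i)^p\Lambda(dx)$. By the triangle inequality,
\[
W_p(\Lambda,\mu)\le U+W_p(\Lambda K,u)+W_p(\mu^y,\mu).
\]
Since $\E\Lambda=\mu$, \eqref{K} and Jensen's inequality give $\E\phi(U/t)\le\phi(W_p(\mu,\mu^y)/t)$. Proposition \ref{fin} with $s=(2t)^p$, together with \eqref{w}, gives
\[
\E\phi\big(W_p(\Lambda K,u)/(130t)\big)\le C\,\E\phi(w/t).
\]
Now $\phi((a+b+c)/3)\le\phi(a)+\phi(b)+\phi(c)$, so
\[
\E\phi\big(W_p(\Lambda,\mu)/(390t)\big)\le C\,\E\phi(w/t).
\]
Integrating in $y$ proves (a).

As $p\to\infty$, $W_p$ increases to $W_\infty$ \cite{GS}. So (a) yields
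\[
\pr\big(W_\infty(\Lambda,\mu)>Ct'\big)\le C\,\pr\big(W_\infty(\mu_m,\mu)\ge t'\big),
\]
and (b) follows by letting $t'\downarrow t$.

For $q<p<\infty$, the integral $\int_0^\infty\phi(x/t)t^{q-1}dt$ is a constant multiple of $x^q$, so (c) follows by integrating (a). For $p=\infty$, integrate (b) instead. For $q=p$, multiply (a) by $t^p$ and let $t\to\infty$.
\end{proof}

To obtain (d), we first smooth $\Lambda$, as in the soft covering arguments of information theory. Let $I_p(m)$ be the infimum of $(\int d^p\,d\Gamma)^{1/p}$ over the couplings $\Gamma$ of $\mu$ with itself such that $\Gamma\le m\,\mu\otimes\mu$. Part (d) follows from the next proposition, with $\Lambda_0=\mu_m$.

\begin{prop}\label{soft}
\begin{enumerate}[(a)]
\item If $\Lambda_0$ is the empirical measure of $m$ random points, with arbitrary dependence, and $\E\Lambda_0=\mu$, then $I_p(m)\le\|W_p(\Lambda_0,\mu)\|_{L^p}$.
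\item If $\Lambda$ has effective size $N\ge2m/\kappa^2$, then
\[
\|W_p(\Lambda,\mu)\|_{L^p}\le I_p(m)+C(m/N)^{1/(2p)}e_p(m).
\]
\end{enumerate}
\end{prop}

\begin{proof}
(a) Choose measurably an optimal coupling $\Gamma_0$ of $\Lambda_0$ and $\mu$ \cite[Corollary 5.22]{Vil}. For Borel sets $A$ and $B$, either $\Lambda_0(A)=0$ or $\Lambda_0(A)\ge1/m$. In both cases $\Gamma_0(A\times B)\le m\Lambda_0(A)\mu(B)$. So $\E\Gamma_0$ is admissible in the definition of $I_p(m)$.

(b) Let $\Gamma=\gamma\cdot\mu\otimes\mu$ be admissible, with $0\le\gamma\le m$. Push $\Lambda$ through the kernel $\gamma(x,z)\mu(dz)$. The result is
\[
\Lambda'=(1+\eta)\mu,\qquad\eta(z)=(\Lambda-\mu)(\gamma(\cdot,z)).
\]
It has effective size $N$, and $\E W_p^p(\Lambda,\Lambda')\le\int d^p\,d\Gamma$. It remains to prove that
\begin{equation}\label{goal}
\E W_p^p(\Lambda',\mu)\le C^p\sqrt{m/N}\;e_p(m)^p .
\end{equation}
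For $\mu$-almost every $z$ we have $\mu(\gamma(\cdot,z)^2)\le m$. Applying \eqref{B} to $\pm\gamma(\cdot,z)/\sqrt{Nm}$ gives $\E\exp(\sqrt{N/m}\,|\eta(z)|)\le4e$, and hence
\begin{equation}\label{eta}
\E|\eta(z)|\le3\sqrt{m/N}.
\end{equation}

Fix $y$ and $K$ as in \eqref{K}. Let $\nu_i=MK(\cdot,i)\mu$, a probability measure, and put $\eta_i=\nu_i(\eta)$ and $b_i^p=\int d(x,y_i)^p\nu_i(dx)$. By \eqref{w}, $u(b^p)\le w^p$. We compare
\[
\Lambda'=\frac1M\sum_i(1+\eta)\nu_i\qquad\text{with}\qquad\Lambda''=\frac1M\sum_i(1+\eta_i)\nu_i=\sum_i(\Lambda'K)(i)\,\nu_i .
\]
For each $i$, leave in place the mass common to the $i$-th terms, and couple the rest arbitrarily. By \eqref{eta},
\begin{equation}\label{s1}
\E W_p^p(\Lambda',\Lambda'')\le\frac{2^{p-1}}M\sum_i\int\E|\eta(x)-\eta_i|\,d(x,y_i)^p\,\nu_i(dx)\le C^p\sqrt{m/N}\;u(b^p).
\end{equation}

Next, give $V$ the pseudo-metric $d'(i,j)=(d(i,j)+b_i+b_j)\one_{\{i\ne j\}}$, and let $W'_p$ be the associated Wasserstein distance. Since $W_p(\nu_i,\nu_j)\le d'(i,j)$, convexity gives $W_p(\Lambda'',\mu)\le W_p'(\Lambda'K,u)$. Since $u_S\le2u$, we also have
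\[
W_p'(u_S,u)\le W_p(u_S,u)+3\,u(b^p)^{1/p}\le5w .
\]
Proposition \ref{fin} for $d'$, with $s\to\infty$, yields
\begin{equation}\label{s2}
\E W_p^p(\Lambda'',\mu)\le C^p\sqrt{m/N}\;\E w^p .
\end{equation}
Combining \eqref{s1} with \eqref{s2}, and integrating in $y$, proves \eqref{goal}.
\end{proof}

\section{Proofs in the Markov case}\label{dep}

An inequality similar to the first one below appears in \cite{GHO}.

\begin{lemma}\label{scaling}
Let $p<\infty$, and let $\nu$ and $\mu$ have finite $p$-th moments. For $0<\lambda\le1$,
\[
W_p(\nu,\mu)\le\frac p\lambda\,W_p\big(\lambda\nu+(1-\lambda)\mu,\,\mu\big).
\]
For $m\le k$, we have $e_p(k)\le e_p(m)\le(pk/m)\,e_p(k)$.
\end{lemma}

\begin{proof}
Put $\nu_\lambda=\lambda\nu+(1-\lambda)\mu$. By convexity, $W_p(\nu,\nu_\lambda)\le(1-\lambda)^{1/p}W_p(\nu,\mu)$. The first claim follows from the triangle inequality and $1-(1-\lambda)^{1/p}\ge\lambda/p$.

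The measure $\mu_k$ is the average of the empirical measures of its subsamples of size $m$, so $e_p(k)\le e_p(m)$. Its conditional mean given the first $m$ points is $\frac mk\mu_m+(1-\frac mk)\mu$. Jensen's inequality and the first claim give the last bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{markov}]
By stationarity, $\E L_n=\mu$. Let $N=n/(136\tau)$ and $|g|\le1$. Lemma \ref{bern} applies to $f=(N/n)(g\circ F-\mu(g))$, and gives \eqref{B}. So Theorem \ref{main} applies when $n\ge C_2\tau m$, for a universal $C_2\ge1$.

To prove \eqref{alln}, put $k=\lceil n/\tau\rceil$. If $n\ge C_2\tau$, take $m=\lfloor n/(C_2\tau)\rfloor$, so that $m\le k\le4C_2m$, and use Lemma \ref{scaling}. Otherwise $k\le C_2+1$, and convexity gives $\|W_p(L_n,\mu)\|_{L^p}\le e_p(1)\le pk\,e_p(k)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}]
(a) We have $f-Pf=(f-\mu(f))/\tau$, which bounds the relaxation time. Write $L_n=\frac1n\sum_{i\le k}h_i\delta_{Z_i}$, where $k-1$ is the number of resampling steps. The $Z_i$ are independent with law $\mu$, and independent of $k$ and of the holding times $h_i$. Averaging over permutations of the $Z_i$ gives $\E W_p^p(L_n,\mu)\ge\E e_p(k)^p$. Since $\E k\le2\lceil n/\tau\rceil$, we have $k\le4\lceil n/\tau\rceil$ with probability at least $1/2$. Lemma \ref{scaling} completes the proof.

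(b) The case $n=1$ is trivial, so let $n\ge2$. At each step, toss a fair coin to decide whether to hold or to move by $P'$. Then $L_n=\frac1n\sum_{i\le k}h_i\delta_{Z_i}$, where $(Z_i)$ is the image under $F$ of a $P'$-chain independent of the coins. The number $r=n-k$ of holds is binomial with parameters $n-1$ and $1/2$.

Condition on $k$ and $(Z_i)$. The vector $(h_i-1)$ is uniform among the nonnegative integer vectors with sum $r$. Equivalently, it is multinomial with $r$ trials and a uniformly distributed probability vector. Because it is exchangeable, we may symmetrize the convex function $h\mapsto W_p^p(L_n,\mu)$ without changing its mean. This makes it Schur-convex. By Rinott's theorem \cite{Rin}, the multinomial expectation of a Schur-convex function is Schur-convex in the probability vector, and so is smallest when all the probabilities are equal.

Let $\nu=\frac1k\sum_i\delta_{Z_i}$, and let $\nu_r$ be the empirical measure of $r$ independent draws from $\nu$. We have shown the first of the two inequalities
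\[
\Psi:=\|W_p(L_n,\mu)\|_{L^p}\ge\big\|W_p\big(\tfrac kn\nu+\tfrac rn\nu_r,\,\mu\big)\big\|_{L^p}\ge\|W_p(\nu,\mu)\|_{L^p},
\]
and the second is Jensen's inequality. Couple each draw from $\nu$ optimally with a draw from $\mu$. The triangle inequality then gives
\[
\big\|W_p\big(\tfrac kn\mu+\tfrac rn\mu_r,\,\mu\big)\big\|_{L^p}\le2\Psi ,
\]
where, given $r$, $\mu_r$ is the empirical measure of $r$ independent draws from $\mu$. With probability at least $1/2$ we have $r\ge(n-1)/2\ge n/4$. By Lemma \ref{scaling}, $\frac12e_p(n)^p\le(8p\Psi)^p$.

(c) Let $\En(f)=\pi(f(f-Pf))=\frac12\E(f(X_1)-f(X_2))^2$. Let $A\subset\mathcal X$ be measurable, and let $0\le h\le1$ satisfy $h=1$ on $A$ and $\pi(h=0)\ge1/2$. The operator $P_A=\one_{A^c}P\one_{A^c}$ is a self-adjoint contraction that preserves positivity. For even $k$ we have $x^k\ge1-k(1-x)$ on $[-1,1]$. With $g=1-h\le\one_{A^c}$, the spectral theorem gives
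\[
\pr(X_1,\dots,X_{k+1}\notin A)\ge\pi(gP_A^kg)\ge\pi(g^2)-k\En(h)\ge\tfrac12-k\En(h).
\]
Suppose that $k\En(h)\le1/4$, and apply the hypothesis with $F=\one_A$ and $n=k+1$. We obtain $\pi(A)/4\le B\sqrt{\tau'\pi(A)/(k+1)}$. Taking $k$ as large as possible gives
\[
\pi(A)\le128B^2\tau'\En(h).
\]

We conclude by Maz'ya's truncation argument \cite{Maz}. Let $f\ge0$ satisfy $\pi(f=0)\ge1/2$. For $j\in\Z$, take $h_j=1\wedge(2^{-j}f-1)_+$ and $A_j=\{f\ge2^{j+1}\}$. Then $\sum_j4^j\En(h_j)\le\En(f)$ and $\pi(f^2)\le16\sum_j4^j\pi(A_j)$. Thus $\pi(f^2)\le2048B^2\tau'\En(f)$. For arbitrary $f\in L^2(\pi)$, subtract a median and apply this to the positive and negative parts. This gives $\Var_\pi f\le2048B^2\tau'\En(f)$, and the Cauchy--Schwarz inequality gives $\tau\le2048B^2\tau'$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{slow}]
Fix an integer $A\ge C\tau$. Theorem \ref{main}(d) gives, for $n\ge A$,
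\[
\|W_p(L_n,\mu)\|_{L^p}\le\big(1+C(\tau/A)^{1/(2p)}\big)\,e_p(\lfloor n/A\rfloor).
\]
Proposition \ref{soft} with $m=n$, $\Lambda_0=L_n$ and $\Lambda=\mu_{An}$ gives
\[
\|W_p(L_n,\mu)\|_{L^p}\ge I_p(n)\ge e_p(An)-CA^{-1/(2p)}e_p(n).
\]
Let $n\to\infty$ along the sequence, and then let $A\to\infty$. This proves the first assertion.

If $e_p(n)=n^{-o(1)}$, the function $G(x)=-\log e_p(\lfloor e^x\rfloor)$ is nondecreasing and $o(x)$. With $a=\log2A$,
\[
\int_a^X\big(G(x+a)-G(x-a)\big)\,dx\le2a\big(G(X+a)-G(0)\big)=o(X).
\]
So for each $A$ and each $\delta>0$, the integers $n$ with $e_p(\lfloor n/A\rfloor)>(1+\delta)e_p(An)$ have logarithmic density zero. A diagonal argument provides the sequence.

Finally, for every $D$, a Gaussian measure with infinite-dimensional support has a continuous linear image with a bounded density on $\R^D$. A volume comparison gives $e_p(n)\ge c_Dn^{-1/D}$ with $c_D>0$. Hence $e_p(n)=n^{-o(1)}$.
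\end{proof}

\appendix
\section{Bernstein's inequality for chains with finite relaxation time}

Bernstein inequalities under a spectral gap go back to Lezaud \cite{Lez}; see also \cite{Pau}. Under the sole assumption $\tau<\infty$, Huang and Li \cite{HL} obtained one with a weaker variance term, and Zhu \cite{Zhu} has recently studied the question through resolvent estimates. We claim no novelty for the following form, and include a proof for completeness.

\begin{lemma}\label{bern}
If $\pi(f)=0$ and $|f|\le1/(16\tau)$, then
\[
M_n(f):=\E\exp\Big(\sum_{k=1}^nf(X_k)\Big)\le2\exp\big(136\,n\tau\,\pi(f^2)\big).
\]
\end{lemma}

\begin{proof}
Write $\|\cdot\|$ for the norm of $L^2(\pi)$, and assume that $\|f\|>0$. We first show that, if $\pi(f)=0$ and $|f|\le1/(8\tau)$, then
\begin{equation}\label{gen}
(1-z)\sum_{j\ge0}z^jM_j(f)\le2\qquad\text{for }0\le z\le z_0:=1-34\tau\|f\|^2 .
\end{equation}
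Put $\varphi=e^f-1$. Then $|\varphi|\le2|f|\le1/(4\tau)$ and $0\le\pi(\varphi)\le\|f\|^2$. Let $P_fg=P(e^fg)$, so that $M_j(f)=\pi(P_f^j1)$.

Let $g\in L^2(\pi)$ and $v=g-zP_fg$. Write $g=a+g_0$ and $v=\pi(v)+v_0$, where $a$ is constant and $g_0,v_0$ are centered. Then
\begin{equation}\label{res}
(1-z)a+(I-zP)g_0=v+zP(\varphi g).
\end{equation}
Since $(1-z)\|g_0\|\le\|(I-zP)g_0\|$, we have $\|(I-P)g_0\|\le2\|(I-zP)g_0\|$. The centered part of \eqref{res} therefore gives
\[
\|g_0\|\le2\tau\Big(\|v_0\|+2|a|\,\|f\|+\frac{\|g_0\|}{4\tau}\Big),\qquad\text{so}\qquad\|g_0\|\le4\tau\|v_0\|+8\tau|a|\,\|f\| .
\]
The mean of \eqref{res} gives $(1-z)|a|\le|\pi(v)|+|a|\,\|f\|^2+2\|f\|\,\|g_0\|$. Since $1-z\ge34\tau\|f\|^2$, we deduce that
\begin{equation}\label{apriori}
(1-z)|a|\le2|\pi(v)|+16\tau\|f\|\,\|v_0\| .
\end{equation}

Thus $\|g\|$ is at most a constant times $\|(I-zP_f)g\|$, uniformly in $z\in[0,z_0]$. The spectral radius $\varrho$ of the positive operator $P_f$ belongs to its spectrum \cite[Proposition V.4.1]{Sch}. If $\varrho\ge1/z_0$, then $\|(I-zP_f)^{-1}\|\to\infty$ as $z\uparrow1/\varrho$, a contradiction. So $g=\sum_jz^jP_f^j1$ converges for $z\le z_0$, and \eqref{apriori} with $v=1$ gives \eqref{gen}.

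Now let $|f|\le1/(16\tau)$ and $z=1-136\tau\|f\|^2$, so that $z\ge15/32$. By stationarity and the Cauchy--Schwarz inequality, for every $j\ge0$,
\[
M_n(f)\le M_{n+j}(2f)^{1/2}\,M_j(-2f)^{1/2}.
\]
Average with the weights $(1-z)z^j$, use the Cauchy--Schwarz inequality again, and apply \eqref{gen} to $\pm2f$. This gives $M_n(f)\le2z^{-n/2}\le2e^{n(1-z)}$.
\end{proof}

\end{document}
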